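\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Robust width: A short proof of the Cahill--Mixon characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Norm minimization can recover a structured signal from a few noisy linear measurements.
Cahill and Mixon showed that, up to constants, this recovery is uniformly stable and robust exactly when the sensing operator has the \textit{robust width property}.
The existing proofs of sufficiency derive a cone constraint on the error, and then turn it into an error bound through further estimates.
We give a proof that skips these steps: if the error were too large, then one line would show that the minimizer has larger norm than the true signal.
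The proof uses no lemmas, and it keeps the hypotheses and constants of the original theorem.
We also identify the optimal stability constant and gain a factor of $2$ in the converse.
\end{abstract}

\section{Introduction}

Consider a signal $x^\natural$ in a finite-dimensional Hilbert space $\mathcal{H}$, measured by a linear operator $\Phi\colon\mathcal{H}\rightarrow\mathbb{F}^M$ with $\mathbb{F}\in\{\mathbb{R},\mathbb{C}\}$.
We observe $y=\Phi x^\natural+e$, where the noise obeys $\|e\|_2\leq\epsilon$, and we expect $x^\natural$ to lie near a set $\mathcal{A}$ of structured signals, such as sparse vectors or low-rank matrices.
Given a norm $\|\cdot\|_\sharp$ that favors this structure, the usual estimate of $x^\natural$ is a solution $x^\star$ of
\begin{equation}
\label{eq.program}
\mbox{minimize}
\quad
\|x\|_\sharp
\quad
\mbox{subject to}
\quad
\|\Phi x-y\|_2\leq\epsilon.
\end{equation}
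This estimate is called \textit{uniformly stable and robust} if, whatever the signal and the noise,
\begin{equation}
\label{eq.guarantee}
\|x^\star-x^\natural\|_2
\leq C_0\|x^\natural-a\|_\sharp+C_1\epsilon
\qquad
\forall a\in\mathcal{A}.
\end{equation}
(Throughout, $\|\cdot\|_2$ is the Hilbert norm of either $\mathcal{H}$ or $\mathbb{F}^M$.)
For a broad class of models, Cahill and Mixon characterized the operators that deliver \eqref{eq.guarantee} in terms of the \textit{robust width property (RWP)}; see Theorem~3 in~\cite{CahillM:14}.
The purpose of this paper is to give a simpler proof of their theorem.

Section~2 reviews the earlier proofs and says which of their steps we remove.
Section~3 contains the theorem and its complete proof, and it can be read on its own.
Section~4, which the proof does not depend on, examines the constants, and Section~5 closes with a brief discussion.

\section{Perspective: Earlier proofs}

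The standard way to bound the error $z:=x^\star-x^\natural$ follows Cand\`{e}s, Romberg and Tao~\cite{CandesRT:06}: feasibility confines $z$ to the tube $\|\Phi z\|_2\leq2\epsilon$, and optimality confines it to a cone.
In the setting of~\cite{CahillM:14}, the error splits as $z=z_1+z_2$, where $\|a+z_1\|_\sharp=\|a\|_\sharp+\|z_1\|_\sharp$ and $\|z_2\|_\sharp\leq L\|z\|_2$.
The proof there opens with a seven-line chain, which is rearranged into the cone constraint
\begin{equation}
\tag{Cone}
\|z_1\|_\sharp\leq2\|x^\natural-a\|_\sharp+\|z_2\|_\sharp.
\end{equation}
Reassembling $z$ from its two parts gives
\begin{equation}
\tag{Sum}
\|z\|_\sharp\leq2\|x^\natural-a\|_\sharp+2\|z_2\|_\sharp.
\end{equation}
Unless $z$ is already small, the tube constraint and RWP yield $\|z\|_2\leq\rho\|z\|_\sharp$.
This inequality is used a first time to get
\begin{equation}
\tag{Loop}
\|z_2\|_\sharp\leq\rho L\|z\|_\sharp.
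\end{equation}
Feeding (Loop) back into (Sum) puts $\|z\|_\sharp$ on both sides, and solving for it gives
\begin{equation}
\tag{Solve}
\|z\|_\sharp\leq\frac{2}{1-2\rho L}\|x^\natural-a\|_\sharp.
\end{equation}
A second use of $\|z\|_2\leq\rho\|z\|_\sharp$ then returns to the Hilbert norm.

Zhou and Yu~\cite{ZhouY:17} follow this route to treat noise measured in $\ell_p$.
In his versions of the theorem for the Lasso and the Dantzig selector, H.~Zhang~\cite{Zhang:15} also derives (Cone) and (Sum), but he then avoids (Loop) and (Solve) by assuming that $\|z\|_2$ is large and checking that $z$ satisfies $\|z\|_2>\rho\|z\|_\sharp$.
We know of no simpler proof than these.

The proof below dispenses with all four tagged estimates.
It invokes RWP at the start, which shows that an error violating \eqref{eq.guarantee} makes both $x^\natural-a$ and $z_2$ at most a quarter as long as $z$ in the $\sharp$-norm.
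Both can then be treated as small perturbations of the identity $\|a+z_1\|_\sharp=\|a\|_\sharp+\|z_1\|_\sharp$, and the contradiction takes one line.

Several parts of this plan have precedents.
We start from a large error as H.~Zhang does, and we keep the tube constraint from~\cite{CandesRT:06}.
For $\ell_1$ minimization, Kashin and Temlyakov~\cite{KashinT:07} and Y.~Zhang~\cite{Zhang:13} exploit the fact that adding a vector with large $\ell_1/\ell_2$ ratio to a sparse vector increases its $\ell_1$ norm, and the noiseless $\ell_1$ case of the theorem goes back to~\cite{KashinT:07}.
Closest in spirit is the work of Lecu\'{e} and Mendelson~\cite{LecueM:18} on regularized regression.
They rule out a distant candidate by moving the signal through a fixed fraction of the distance to that candidate, and then applying norming functionals.
Finally, our proof of necessity is essentially the one in~\cite{CahillM:14}.

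\section{Main result}

We first recall two definitions from~\cite{CahillM:14}.
The constants $L$, $\rho$, $\alpha$, $C_0$ and $C_1$ are positive, and $B_\sharp$ is the unit ball of $\|\cdot\|_\sharp$.

\begin{definition}
Let $\mathcal{H}$ be a finite-dimensional Hilbert space, equipped with a subset $\mathcal{A}$ and a second norm $\|\cdot\|_\sharp$.
The triple $(\mathcal{H},\mathcal{A},\|\cdot\|_\sharp)$ is a \textit{CS space with bound $L$} if
\begin{itemize}
\item[(i)]
$\mathcal{A}$ contains $0$, and
\item[(ii)]
given $a\in\mathcal{A}$, each $z\in\mathcal{H}$ can be written as $z_1+z_2$ with
\[
\|a+z_1\|_\sharp=\|a\|_\sharp+\|z_1\|_\sharp,
\qquad
\|z_2\|_\sharp\leq L\|z\|_2.
\]
\end{itemize}
\end{definition}

Property (ii) is a relative of the decomposability of Negahban et al.~\cite{NegahbanRWY:12}.
For $K$-sparse vectors and the $\ell_1$ norm, one takes $z_2$ to be the part of $z$ on the support of $a$, and $L=\sqrt{K}$.

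\begin{definition}
A linear operator $\Phi\colon\mathcal{H}\rightarrow\mathbb{F}^M$ has the \textit{$(\rho,\alpha)$-robust width property over $B_\sharp$} if, for all $x\in\mathcal{H}$,
\[
\|\Phi x\|_2<\alpha\|x\|_2
\qquad\Longrightarrow\qquad
\|x\|_2\leq\rho\|x\|_\sharp.
\]
\end{definition}

As noted in~\cite{Zhang:15}, the $\ell_1$ case of this property is a lower bound on the constrained minimal singular value of Tang and Nehorai~\cite{TangN:11}.
We can now state the theorem:

\begin{theorem}[Cahill and Mixon~\cite{CahillM:14}]
\label{thm.main}
Let $(\mathcal{H},\mathcal{A},\|\cdot\|_\sharp)$ be a CS space with bound $L$, let $\Phi\colon\mathcal{H}\rightarrow\mathbb{F}^M$ be linear, and consider two statements:
\begin{itemize}
\item[(a)]
$\Phi$ has the $(\rho,\alpha)$-robust width property over $B_\sharp$.
\item[(b)]
Whenever $x^\natural\in\mathcal{H}$, $\epsilon\geq0$ and $y=\Phi x^\natural+e$ with $\|e\|_2\leq\epsilon$, every solution $x^\star$ of \eqref{eq.program} obeys \eqref{eq.guarantee}.
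\end{itemize}
If (a) holds and $\rho\leq1/(4L)$, then (b) holds with $C_0=4\rho$ and $C_1=2/\alpha$.
Conversely, if (b) holds, then (a) holds with $\rho=2C_0$ and $\alpha=1/(2C_1)$.
\end{theorem}

\begin{proof}
(b)$\Rightarrow$(a):
Given $x\in\mathcal{H}$, take $x^\natural=x$, $e=0$ and $\epsilon=\|\Phi x\|_2$.
Then $0$ is feasible, hence a minimizer, and \eqref{eq.guarantee} with $a=0$ reads
\[
\|x\|_2\leq C_0\|x\|_\sharp+C_1\|\Phi x\|_2.
\]
If $\|\Phi x\|_2<\|x\|_2/(2C_1)$, then the last term is less than $\|x\|_2/2$, and so $\|x\|_2\leq2C_0\|x\|_\sharp$.

(a)$\Rightarrow$(b):
Put $z:=x^\star-x^\natural$ and $r:=\|z\|_\sharp/4$, and suppose that $\|z\|_2>4\rho\|x^\natural-a\|_\sharp+2\epsilon/\alpha$ for some $a\in\mathcal{A}$.
Both $\Phi x^\star$ and $\Phi x^\natural$ lie within $\epsilon$ of $y$, so $\|\Phi z\|_2\leq2\epsilon<\alpha\|z\|_2$, and (a) gives $\|z\|_2\leq4\rho r$.
With $z_1$ as in (ii), our supposition and the hypothesis $4\rho L\leq1$ respectively give
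\begin{equation}
\label{eq.close}
\|x^\natural-a\|_\sharp<\frac{\|z\|_2}{4\rho}\leq r,
\qquad
\|z-z_1\|_\sharp\leq L\|z\|_2\leq r.
\end{equation}
By the triangle inequality, we may therefore trade $(x^\natural,z)$ for $(a,z_1)$ and then trade back, losing less than $2r$ each time:
\begin{equation}
\label{eq.line}
\|x^\natural+z\|_\sharp
>\|a+z_1\|_\sharp-2r
=\|a\|_\sharp+\|z_1\|_\sharp-2r
>\|x^\natural\|_\sharp+\|z\|_\sharp-4r
=\|x^\natural\|_\sharp.
\end{equation}
Since $x^\natural$ is feasible, this contradicts the minimality of $x^\star=x^\natural+z$.
\end{proof}

Cahill and Mixon point out that their theorem extends to certain objectives that are not norms, and the same is true here.
The proof only requires $\|\cdot\|_\sharp$ to be subadditive, even, and minimized at $0$ (and hence nonnegative).
It thus covers seminorms, as well as $\sum_i|x_i|^p$ for $0<p<1$.
Evenness is not listed in~\cite{CahillM:14}, but the reverse triangle inequality used there relies on it as well.
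Similarly, the norm on $\mathbb{F}^M$ may be replaced by any other, which gives Theorem~1 in~\cite{ZhouY:17}.

\section{The constants}

In this section, we check that the shorter argument gives nothing away.
The estimate (Solve) makes sense for every $\rho<1/(2L)$, so the original proof implicitly covers this larger range.
Ours does too, because \eqref{eq.line} only needs the two distances in \eqref{eq.close} to sum to less than $2r$.
The resulting $C_0$ is the one that appears in~\cite{Zhang:15} for the Dantzig selector.

\begin{proposition}
\label{prop.constants}
In the setting of Theorem~\ref{thm.main}, if (a) holds and $\rho<1/(2L)$, then (b) holds with
\[
C_0=\frac{2\rho}{1-2\rho L},
\qquad
C_1=\frac{2}{\alpha},
\]
even when the sum in \eqref{eq.guarantee} is replaced by a maximum.
Conversely, if (b) holds, then (a) holds with $\rho=2C_0$ and $\alpha=1/C_1$.
\end{proposition}

\begin{proof}
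Keep the notation of the previous proof, and suppose that $\|z\|_2$ exceeds both $C_0\|x^\natural-a\|_\sharp$ and $2\epsilon/\alpha$.
As before, $\|z\|_2\leq4\rho r$, and so
\[
\|x^\natural-a\|_\sharp+\|z-z_1\|_\sharp
<\Big(\frac{1}{C_0}+L\Big)\|z\|_2
=\frac{\|z\|_2}{2\rho}
\leq2r.
\]
Then \eqref{eq.line} gives the same contradiction.

For the converse, take $x^\natural=x$, $e=-\Phi x/2$ and $\epsilon=\|\Phi x\|_2/2$.
Then $y=\Phi x/2$, so $0$ is again a minimizer, and \eqref{eq.guarantee} with $a=0$ gives $\|x\|_2\leq C_0\|x\|_\sharp+C_1\|\Phi x\|_2/2$.
If $\|\Phi x\|_2<\|x\|_2/C_1$, then the last term is less than $\|x\|_2/2$, and so $\|x\|_2\leq2C_0\|x\|_\sharp$.
\end{proof}

A three-dimensional example shows that this value of $C_0$ is optimal.
In particular, the constant $4\rho$ in Theorem~\ref{thm.main} cannot be lowered when $\rho=1/(4L)$.

\begin{proposition}
\label{prop.sharp}
Suppose $\rho<1/(2L)$ and $C_0<2\rho/(1-2\rho L)$.
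Then there are a CS space with bound $L$ and a linear operator $\Phi$ such that (a) holds for some $\alpha>0$, while (b) fails for every $C_1$.
\end{proposition}

\begin{proof}
Multiplying $\|\cdot\|_\sharp$ by $c>0$ replaces $(L,\rho,C_0)$ with $(cL,\rho/c,C_0/c)$, so we may assume $L=1$.
Pick $s$ with $(1-2\rho)/(2\rho)<s<1/C_0$.
For a weight $w>0$, take
\[
\mathcal{H}=\mathbb{R}^3,
\qquad
\mathcal{A}=\operatorname{span}\{(1,0,0)\},
\qquad
\|x\|_\sharp=|x[1]|+w|x[2]|+w|x[3]|.
\]
Splitting off the first coordinate verifies (ii) with $L=1$.
Put
\[
z:=\Big(1,\frac{s}{w},\frac{1+s}{w}\Big),
\qquad
x^\natural:=\Big(-1,-\frac{s}{w},0\Big),
\qquad
a:=(-1,0,0).
\]
We have $\rho\|z\|_\sharp=\rho(2+2s)>1$, whereas $\|z\|_2\rightarrow1$ as $w\rightarrow\infty$.
Fix $w$ large enough that $\|z\|_2<\rho\|z\|_\sharp$, and let $\Phi\colon\mathbb{R}^3\rightarrow\mathbb{R}^2$ have null space $\operatorname{span}\{z\}$.
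The compact set $S:=\{x:\|x\|_2=1,~\rho\|x\|_\sharp\leq1\}$ contains $a$ and misses this null space, so $\alpha:=\min_{x\in S}\|\Phi x\|_2$ is positive.
If $\|\Phi x\|_2<\alpha\|x\|_2$, then $x/\|x\|_2\notin S$, which proves (a).

Now take $\epsilon=0$.
The feasible points are $x^\natural+tz$ with $t\in\mathbb{R}$, and
\[
\|x^\natural+tz\|_\sharp=(1+s)\big(|1-t|+|t|\big).
\]
Thus $x^\star:=x^\natural+z$ is a minimizer, and yet $\|x^\star-x^\natural\|_2\geq1>C_0s=C_0\|x^\natural-a\|_\sharp$.
\end{proof}

\section{Discussion}

The original proof of Theorem~\ref{thm.main} was already elementary, and ours draws on the same raw materials: the two definitions and the triangle inequality.
The saving comes from using RWP before optimality.
This places both perturbations on the single scale $r$, after which there is no cone constraint to derive and no inequality to solve for $\|z\|_\sharp$.
It also explains why the same number appears in $C_0=4\rho$ and in $\rho\leq1/(4L)$.
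Two vectors are each traded twice in \eqref{eq.line}, and so each trade may cost a quarter of $\|z\|_\sharp$.
By Proposition~\ref{prop.sharp}, no other argument can produce a better stability constant at $\rho=1/(4L)$ for general CS spaces.

\end{document}
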